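\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\Onl}{\textsc{Onl}}
\newcommand{\Opt}{\textsc{Opt}}

\begin{document}

\title{A Short Proof for Prophet Inequalities over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the prophet inequality over time, a gambler observes $n$ i.i.d.\ values and decides on arrival for how many steps to hold each of them. Abels, Pitschmann, and Schmand proved that an algorithm with explicit quantile thresholds collects at least $0.598$ times the expected value of a prophet as $n\to\infty$.

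We give a short, elementary proof of their theorem, for the same algorithm and the same thresholds. A log-concavity argument reduces the analysis to two Gaussian integrals, which can be estimated by hand. The proof also yields an explicit guarantee for every $n$, and the asymptotic ratio it gives for this algorithm is exact.
\end{abstract}

\section{Introduction}
A prophet inequality measures how much a gambler loses by not knowing the future. In the classical setting, she inspects independent random values in sequence and keeps one of them, while a prophet keeps the largest.

Abels, Pitschmann, and Schmand~\cite{APS} proposed a version in which a good is rented out instead of sold. One customer arrives per step and has a random value for each step of use. If the good is free, the gambler hands it over for a period of her choice, and everyone who arrives during that period is lost. A long rental secures the present value but may block a better one.

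The main result of~\cite{APS} concerns an algorithm \Onl{} whose threshold in step $i$ is the $\e^{-ci/n^2}$-quantile of the value distribution. For $c=9.71$ and $n\to\infty$, it obtains a $0.598$ fraction of the prophet's value. The algorithm takes a few lines to state, but its analysis is long. The purpose of this paper is to give an analysis of about two pages.

\subsection{Related Work}
For independent values, the classical ratio is $1/2$~\cite{KS}, and one threshold achieves it~\cite{SC}. For i.i.d.\ values, it rises to about $0.745$~\cite{HK,CFHOV}.

The original analysis of \Onl{}~\cite[Theorem~4]{APS} cuts the distribution into $n+1$ quantile cells and computes a coefficient of each cell for both players. A mediant inequality leads to ratios of partial sums of these coefficients. The sums are bounded through the error function and then again through separate approximations on five ranges. Finally, the resulting functions are minimized range by range. The minimum turns out to lie at the two extreme ends.

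The closest later work is by Perez-Salazar and Verdugo~\cite{PV}. They bound the ratio of a $k$-threshold algorithm by an infimum over a single quantile. For $k=1$, monotonicity places this infimum at an endpoint and gives the tight value $(1+\e^{-2})/2\approx0.567$. For $k=3$, tuning the phase lengths and quantiles gives $0.602$ asymptotically. For the optimal algorithm, the current version of their paper derives the limit $\approx0.609$ from a convex program and a numerically solved differential equation. These last two constants exceed $0.598$, but they belong to other algorithms and do not imply the theorem on \Onl.

Our tools are known. Comparing the two players level by level is standard for quantile strategies, see Correa, Saona, and Ziliotto~\cite{CSZ}. For the present model it appears in~\cite[Lemma~1]{PV}, and the partial sums of~\cite{APS} are a discrete form of it. Kim and Perchet~\cite{KP} use concavity in the number of draws to bound a discounted prophet, and our Lemma~\ref{lem:opt} is of the same kind. Tail integrals of log-concave functions are log-concave~\cite{BB}, and single-crossing comparisons with an exponential distribution are classical in reliability theory~\cite{BP}. We prove everything that we use.

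\subsection{Our Contribution}
We show why only the two extreme ends matter. Fix a value level and count the steps in which a player holds a value above it. After rescaling, the prophet's count is bounded by the curve $1-\e^{-\lambda/2}$, and the count of \Onl{} by a curve with a log-concave derivative. The gap between the second curve and a suitable multiple of the first therefore rises and then falls. So it suffices to compare the initial slopes and the final heights.

This observation replaces the subdivision into ranges, the piecewise approximations, and the numerical minimization. It handles all $n$ thresholds at once, much as monotonicity handles a single threshold in~\cite{PV}. It also works for every $c>0$ and every finite $n$, so the only limit in the proof is that of the factor $\frac{n}{n+1}\e^{-c/n}$. We do not improve the best known ratio for the problem.

\section{The Model}\label{sec:model}
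Let $X_1,\dots,X_n$ be non-negative i.i.d.\ random variables with a known distribution function $F$ and finite positive mean. An online algorithm that is free in step $i$ sees $X_i$ and holds it for a number of steps between $1$ and $n-i+1$. This choice is irrevocable, and the algorithm is free again only when the period ends. In every step, it earns the value that it holds. We write $\E[\Alg_n]$ for the expected total of an algorithm \Alg. The prophet \Opt{} knows all values in advance. By keeping each record until the next one arrives, it holds $\max\{X_1,\dots,X_i\}$ in step $i$, which is clearly best possible.

For continuous $F$, as assumed in~\cite{APS}, let $\delta_p$ satisfy $F(\delta_p)=p$ and put $U_i=F(X_i)$. The test $X_i>\delta_p$ is then almost surely the test $U_i>p$. If $F$ has atoms, we use the latter test with $U_i$ drawn uniformly from $[F(X_i-),F(X_i)]$, which amounts to random tie-breaking. In both cases, the $U_i$ are independent and uniform on $[0,1]$, and for each $z$, the events $X_i>z$ and $U_i>F(z)$ agree almost surely.

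For a level $z\geq0$, let $N_z(\Alg)$ be the expected number of steps in which \Alg{} holds a value greater than $z$. The tail formula for expectations, applied to each step, gives
\begin{equation}\label{eq:layers}
\E[\Alg_n]=\int_0^\infty N_z(\Alg)\,dz\;.
\end{equation}

\section{The Lower Bound on the Prophet Inequality over Time}\label{sec:lower}
Fix $c>0$ and let $p(i)=\e^{-ci/n^2}$. Algorithm~\ref{alg:onl} is the procedure of~\cite{APS}.

\begin{algorithm}[ht]
\caption{\Onl}\label{alg:onl}
\For{$i=1,\dots,n$}{
\eIf{$X_i>\delta_{p(i)}$}{
commit to $X_i$ until the end of step $n$ and \textbf{stop}\;
}{
hold $X_i$ during step $i$ and release it\;
}}
\end{algorithm}

Its guarantee is expressed through
\[
w(t)=(1-t)\,\e^{-ct^2/2},\qquad
W(s)=\int_s^1 w(t)\,dt,\qquad
A(\lambda)=\int_0^1 w(t)\min\{\lambda,ct\}\,dt
\]
for $s,t\in[0,1]$ and $\lambda\in[0,\infty]$. One may think of $t$ as rescaled time. Then $1-t$ is the remaining duration, and $\e^{-ct^2/2}$ is roughly the probability that \Onl{} is still free.

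\begin{theorem}\label{thm:main}
Let $\gamma=\min\{2W(0),A(c)\}$. For every $n\geq1$ and every distribution $F$,
\[
\E[\Onl_n]\;\geq\;\frac{n}{n+1}\,\e^{-c/n}\,\gamma\cdot\E[\Opt_n]\;.
\]
For $c=9.71$, we have $\gamma>0.598$. In particular, \Onl{} achieves a prophet inequality over time of $0.598$ for $n\to\infty$, uniformly in $F$.
\end{theorem}

By Equation~\eqref{eq:layers}, we may compare the two players at one level at a time. So fix $z\geq0$ and define $\lambda\in[0,\infty]$ by $F(z)=\e^{-\lambda/n}$. We bound the prophet from above, bound \Onl{} from below, and then compare the two bounds.

\begin{lemma}\label{lem:opt}
The prophet satisfies $N_z(\Opt)\leq(n+1)\bigl(1-\e^{-\lambda/2}\bigr)$.
\end{lemma}

\begin{proof}
In step $i$, the prophet holds a value above $z$ with probability $1-F(z)^i$. The inequality of arithmetic and geometric means, applied to $1,F(z),\dots,F(z)^n$, gives
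\[
N_z(\Opt)=(n+1)-\sum_{i=0}^nF(z)^i\leq(n+1)\bigl(1-F(z)^{n/2}\bigr)=(n+1)\bigl(1-\e^{-\lambda/2}\bigr)\;.\qedhere
\]
\end{proof}

For the online algorithm, we count only the value to which it commits.

\begin{lemma}\label{lem:onl}
The online algorithm satisfies $N_z(\Onl)\geq n\,\e^{-c/n}A(\lambda)$.
\end{lemma}

\begin{proof}
The algorithm is free in step $i$ with probability $S_i=\prod_{j<i}p(j)=\e^{-ci(i-1)/(2n^2)}$. Independently of this, $X_i$ passes the threshold test and exceeds $z$ with probability
\[
1-\max\{F(z),p(i)\}=1-\e^{-y_i},\qquad\text{where } y_i=\frac1n\min\Bigl\{\lambda,\frac{ci}{n}\Bigr\}\;.
\]
If both events occur, \Onl{} holds $X_i$ for $n-i+1$ steps. Since $\sinh u\geq u$ for $u\geq 0$, we have $1-\e^{-y_i}\geq y_i\e^{-y_i/2}\geq y_i\e^{-ci/(2n^2)}$. Hence,
\[
N_z(\Onl)\geq\sum_{i=1}^n(n-i+1)S_i\bigl(1-\e^{-y_i}\bigr)
\geq\sum_{i=1}^n\Bigl(1-\frac{i-1}{n}\Bigr)\e^{-\frac c2(i/n)^2}\min\Bigl\{\lambda,\frac{ci}{n}\Bigr\}\;.
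\]
For $t\in[\frac{i-1}{n},\frac in]$, we have $(i/n)^2\leq t^2+2/n$, so the $i$-th summand on the right is at least $\e^{-c/n}w(t)\min\{\lambda,ct\}$. Averaging over this interval and summing over $i$ proves the lemma.
\end{proof}

The next lemma is the key step. The constant $\gamma$ is chosen so that its inequality holds to first order at $\lambda=0$ and also holds at $\lambda=\infty$. Log-concavity takes care of everything in between.

\begin{lemma}\label{lem:compare}
For all $\lambda\in[0,\infty]$, it holds that $A(\lambda)\geq\gamma\bigl(1-\e^{-\lambda/2}\bigr)$.
\end{lemma}

\begin{proof}
For $s\in[0,1)$, substituting $t=s+u$ gives
\[
\frac{W(s)}{w(s)}=\int_0^{1-s}\Bigl(1-\frac{u}{1-s}\Bigr)\e^{-csu-cu^2/2}\,du\;.
\]
As $s$ grows, the range of integration and the non-negative integrand both shrink. Thus $(\ln W)'=-w/W$ is non-increasing, that is, $\ln W$ is concave on $[0,1)$.

Let $D(\lambda)=A(\lambda)-\gamma(1-\e^{-\lambda/2})$. For $\lambda\geq c$, we have $A(\lambda)=A(c)\geq\gamma$ and so $D(\lambda)\geq0$. For $\lambda\in[0,c)$, we have $A'(\lambda)=W(\lambda/c)$, and therefore
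\[
D'(\lambda)\geq0\quad\Longleftrightarrow\quad\ln W(\lambda/c)+\frac\lambda2\geq\ln\frac\gamma2\;.
\]
The left-hand side of the last inequality is concave in $\lambda$, so the inequality holds on an interval. This interval contains $0$ because $2W(0)\geq\gamma$. Hence $D$ first rises and then falls on $[0,c]$, and $D(\lambda)\geq\min\{D(0),D(c)\}=0$.
\end{proof}

It remains to put the three lemmas together and to evaluate $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:onl}, \ref{lem:compare}, and~\ref{lem:opt}, in this order, every level $z$ satisfies
\[
N_z(\Onl)\geq n\,\e^{-c/n}\gamma\bigl(1-\e^{-\lambda/2}\bigr)\geq\frac{n}{n+1}\,\e^{-c/n}\,\gamma\,N_z(\Opt)\;.
\]
Integrating over $z$ gives the first claim.

Now let $c=9.71$ and $G=\int_0^\infty\e^{-ct^2/2}\,dt=\sqrt{\pi/(2c)}$. From $G^2=0.161770\ldots$ we get $0.4022<G<0.40221$. Since $1-t$ is negative for $t>1$,
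\[
W(0)\geq\int_0^\infty(1-t)\,\e^{-ct^2/2}\,dt=G-\frac1c>0.4022-0.103=0.2992\;.
\]
Next, $\int_1^{1.1}\e^{-ct^2/2}\,dt>\e^{-6}/10>0.00024$, because $1.21\,c/2<6$ and $\e^6<404$. Integration by parts now yields
\[
A(c)=\int_0^1(1-t)\,ct\,\e^{-ct^2/2}\,dt=1-\int_0^1\e^{-ct^2/2}\,dt>1-G+0.00024>0.59803\;.
\]
Thus $\gamma>0.598$. As $\frac{n}{n+1}\e^{-c/n}\to1$, the ratio exceeds $0.598$ for all sufficiently large $n$ and all $F$.
\end{proof}

This completes the proof of the theorem of~\cite{APS}. For $c=9.71$, the numbers $2W(0)\approx0.59857$ and $A(c)\approx0.59853$ are exactly the two extreme values found there. We add that the estimates above lose nothing in the limit.

\begin{remark}\label{rem:tight}
For every $c>0$, the worst-case ratio $\inf_F\E[\Onl_n]/\E[\Opt_n]$ converges to $\gamma$.
\end{remark}

Only the upper bound is missing. Let $X_i=1$ with probability $q$ and $X_i=0$ otherwise. Then
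\[
\E[\Onl_n]=\sum_{i=1}^nS_i\bigl(q+(n-i)\min\{q,1-p(i)\}\bigr)
\quad\text{and}\quad
\E[\Opt_n]=\sum_{i=1}^n\bigl(1-(1-q)^i\bigr)\;.
\]
Note that $S_i=(1+o(1))\,\e^{-\frac c2(i/n)^2}$ uniformly in $i$, so the sums below are Riemann sums. For $q=n^{-3}$, we get
\[
\E[\Onl_n]\leq q\sum_{i=1}^n(n-i+1)S_i\sim qn^2\,W(0)
\quad\text{and}\quad
\E[\Opt_n]\sim\frac{qn^2}{2}\;.
\]
For $q=n^{-1/2}$, we get
\[
\E[\Onl_n]\leq\sqrt n+\sum_{i=1}^n(n-i)S_i\frac{ci}{n^2}\sim nA(c)
\quad\text{and}\quad
\E[\Opt_n]\geq n-\sqrt n\;.
\]
So the two ratios are at most $2W(0)+o(1)$ and $A(c)+o(1)$, respectively. Adding independent uniform noise on $[0,\varepsilon]$ makes the distributions continuous and changes each expectation by at most $n\varepsilon$. The remark therefore also holds when the infimum is restricted to continuous $F$.

\section{Conclusion}
We reproved the guarantee of $0.598$ for \Onl{} from one inequality of means, one Riemann sum, and one log-concavity argument. The proof explains the choice $c=9.71$: it nearly equalizes the ratio $2W(0)$ on very rare values and the ratio $A(c)$ on frequent ones, and no other value level is worse in the limit.

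By Remark~\ref{rem:tight}, a better constant requires different thresholds. It would be interesting to know how close an explicit schedule with an equally short analysis can come to the optimal ratio studied in~\cite{PV}.

\end{document}
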